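# An elementary proof that 4M − 4 generic measurements suffice for phase retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conca, Edidin, Hering and Vinzant proved that $N\ge 4M-4$ Zariski-generic intensity measurements determine every vector of $\mathbb C^M$ up to a global phase. We give a one-page proof that uses only linear algebra and continuity. Every non-injective measurement matrix is a limit of matrices given by one explicit formula. The formula has too few parameters, so counting monomials produces a nonzero polynomial that vanishes on all such matrices.

## 1. The theorem and earlier proofs

For a vector $z$, let $|z|$ denote the vector of moduli of its entries. Call a matrix $A\in\mathbb C^{N\times M}$ *phase retrieving* if, for all $x,y\in\mathbb C^M$,
$$
|Ax|=|Ay|\quad\Longrightarrow\quad y=e^{i\theta}x\ \text{ for some }\theta\in\mathbb R .
$$

**Theorem** (Conca–Edidin–Hering–Vinzant [5, Theorem 1.1]). *Let $M,N$ be positive integers with $N\ge 4M-4$. There is a nonzero real polynomial $P$, in the real and imaginary parts of the entries of $A\in\mathbb C^{N\times M}$, such that every $A$ with $P(A)\ne0$ is phase retrieving.*

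If the rows of $A$ are $\phi_1^*,\dots,\phi_N^*$, then $(Ax)_n=\langle x,\phi_n\rangle$. So the theorem says that the map $x\mapsto(|\langle x,\phi_n\rangle|^2)_{n=1}^N$ is injective on $\mathbb C^M/S^1$ for all frames in a nonempty Zariski open subset of $\mathbb R^{2MN}$. This is the full statement of [5].

**Known results.** Balan, Casazza and Edidin [2] proved generic injectivity for $N\ge4M-2$. Bodmann and Hammen [4] constructed phase retrieving frames of $4M-4$ vectors. Bandeira, Cahill, Mixon and Nelson [3] conjectured the theorem. Its bound is sharp: for $M\ge2$ and $N=4M-5$, Li [8, Theorem 1.2] found a nonempty open set of matrices that are not phase retrieving. Special frames can nevertheless do better, as Vinzant [9] showed.

**Known proofs.** The proof in [5] complexifies the set of pairs $(A,Q)$ in which $Q\neq0$ is Hermitian of rank at most two and $\phi_n^*Q\phi_n=0$ for all $n$. It then bounds the dimension of the projection of this set to the first factor. Wang and Xu [10] extend that method to more general measurements.

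The simplest earlier proof I know is that of Kech and Wolf [7, Theorem IV.1 and its corollary], who carry out the count over $\mathbb R$ with semialgebraic sets. They state their conclusion for almost every frame. The Zariski version follows because a semialgebraic set has the same dimension as its Zariski closure. The same kind of count is packaged in the finite witness theorems of [6] and [1, Theorem A.1].

These proofs of the theorem all use the dimension theory of algebraic or semialgebraic sets. They need:

1. the dimension of the set of matrices of rank at most two;
2. a theorem on the dimension of fibres;
3. the fact that the Zariski closure of a projection of a set has dimension at most that of the set.

**What is new.** The theorem is not new; the contribution is its proof. The proof uses none of (1)–(3) and quotes no result from the literature. The only notion of dimension in it is that of a vector space. Its main point is the explicit formula $(*)$ below, whose values are dense in the set of matrices that are not phase retrieving.

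The tools are classical. Step 1 is the standard counting proof that $L+1$ polynomials in $L$ variables are algebraically dependent. The substitution in Step 2 is a hyperbolic rotation, familiar from the Schur algorithm and Cholesky downdating. Treating the unknown phases as parameters goes back to [2], and the Hermitian form $xx^*-yy^*$ in Step 3 is standard in the subject [3].

## 2. The proof

Write $(a\mid B)$ for the matrix with first column $a$ and remaining columns $B$. Consider the matrices
$$
\boxed{\;A=(\,DBv-Bu\mid B\,)\;}\tag{$*$}
$$
where
$$
B\in\mathbb C^{N\times(M-1)},\qquad u,v\in\mathbb C^{M-1},\qquad D=\operatorname{diag}(1,e^{i\theta_2},\dots,e^{i\theta_N}),\quad \theta_n\in\mathbb R .
$$
(For $M=1$, the formula means $A=0$.)

### Step 1. Some nonzero real polynomial $P$ vanishes on all matrices $(*)$.

The real and imaginary parts of the entries of $(*)$ are $K=2MN$ functions $f_1,\dots,f_K$ of
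$$
L=2N(M-1)+4(M-1)+(N-1)=K-(N-4M+5)
$$
real parameters, namely the real and imaginary parts of the entries of $B,u,v$, and the angles $\theta_2,\dots,\theta_N$. The hypothesis $N\ge4M-4$ says exactly that $L<K$.

Let $V_r$ be the real span of the products having one factor for each parameter, where the factor is

- one of $1,\cos\theta,\sin\theta,\dots,\cos r\theta,\sin r\theta$ for an angle $\theta$;
- one of $1,t,\dots,t^r$ for any other parameter $t$.

Then $\dim V_r\le(2r+1)^L$ and $V_rV_s\subseteq V_{r+s}$. Every $f_k$ lies in $V_1$, so the $(d+1)^K$ products
$$
f_1^{\alpha_1}\cdots f_K^{\alpha_K},\qquad 0\le\alpha_1,\dots,\alpha_K\le d,
$$
lie in $V_{Kd}$. Since $K>L$, we have $(d+1)^K>(2Kd+1)^L$ for large $d$, and these products are then linearly dependent. A linear dependence among them is a nonzero real polynomial $P$ with $P(f_1,\dots,f_K)=0$ identically.

### Step 2. If $|Ax|=|Ay|$ and $|x_1|\ne|y_1|$, then $A$ has the form $(*)$.

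Say $|x_1|>|y_1|$. After dividing both vectors by $x_1$ and multiplying $y$ by a phase, we may assume that $x_1=1$ and $y_1=c$ with $0\le c<1$.

If $z,w\in\mathbb C$ have the same modulus, then $|z-cw|=|w-cz|$, because both sides have square $(1+c^2)|z|^2-2c\operatorname{Re}(z\bar w)$. Applying this to the entries of $Ax$ and $Ay$ gives
$$
|A(x-cy)|=|A(y-cx)| .
$$
The vectors $x-cy$ and $y-cx$ have first coordinates $1-c^2$ and $0$, so we can write
$$
x-cy=(1-c^2)\begin{pmatrix}1\\u\end{pmatrix},\qquad
y-cx=(1-c^2)\begin{pmatrix}0\\v\end{pmatrix}.
$$
With $A=(a\mid B)$, we obtain $|a+Bu|=|Bv|$. Hence $a+Bu=DBv$ for some diagonal unitary matrix $D$. Replacing $(D,v)$ by $(D/D_{11},\,D_{11}v)$ makes $D_{11}=1$, and this is $(*)$.

### Step 3. If $A$ is not phase retrieving, then $P(A)=0$.

Let $|Ax|=|Ay|$, where $x$ and $y$ do not agree up to a phase. Then $xx^*\ne yy^*$, since $xx^*$ determines both the span and the norm of $x$. So the Hermitian form
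$$
h(g)=g(xx^*-yy^*)g^*=|gx|^2-|gy|^2
$$
on row vectors $g$ is not identically zero. Being a polynomial in the real and imaginary parts of $g$, it cannot vanish on a nonempty open set. Thus there are $g$ arbitrarily close to $(1,0,\dots,0)$ with $|gx|\ne|gy|$.

For such a $g$, let $G$ be the identity matrix with its first row replaced by $g$. It is close to the identity, hence invertible. We have
$$
|AG^{-1}(Gx)|=|AG^{-1}(Gy)|,
$$
and the first coordinates of $Gx$ and $Gy$ are $gx$ and $gy$, which have different moduli. By Step 2, $AG^{-1}$ has the form $(*)$, so $P(AG^{-1})=0$. Letting $G\to I$ gives $P(A)=0$.

This proves the theorem. $\qquad\blacksquare$

## 3. Remarks

These remarks are not needed for the proof.

**The case $M=2$.** Suppose $A$ has rows $(a_n,b_n)$ with $b_n\ne0$. Formula $(*)$ reads $a_n/b_n=-u+e^{i\theta_n}v$, so it says that the points $a_n/b_n$ lie on a circle with centre $-u$ and radius $|v|$. Step 3 accounts for lines, which are limits of circles. The theorem reduces to the fact that four generic points of the plane lie on no circle or line.

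**Why the bound is $4M-4$.** A pair $(x,y)$ has $4M$ real parameters. A common positive scaling and the two separate phases remove three of them. This leaves $4M-3$, which corresponds to the bound $N\ge4M-2$ of [2]. Step 2 also sets the complex coordinate $y_1$ to zero, which removes two more and leaves $4M-5$.

**The formula loses nothing.** No matrix of the form $(*)$ is phase retrieving, since it sends $(1,u)$ and $(0,v)$ to $DBv$ and $Bv$. Conversely, the arguments of Steps 2 and 3 show, for all $M$ and $N$, that every matrix that is not phase retrieving is a limit of matrices $(*)$. So a polynomial vanishes on all matrices that are not phase retrieving if and only if it vanishes identically after the substitution $(*)$.
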